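\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Graphical Designs and Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graphical design is a weighted set of vertices on which chosen eigenvectors of a graph can be averaged without error. Babecki and Thomas used Gale duality to match positively weighted designs with the faces of an eigenpolytope, and minimal designs with its facets. We give a short proof of their theorem that starts from the definitions and quotes no result about polytopes or oriented matroids. The eigenpolytope is an orthogonal projection of the standard simplex, and in this position the weight vector of a design is itself an inner normal of the corresponding face.
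\end{abstract}

\maketitle

\section{Introduction}

A quadrature rule replaces an integral by a weighted sum over a few points. On a graph, the integral is the mean over all vertices, and the functions to be integrated exactly are the eigenvectors in the first $k$ eigenspaces, for some chosen order. A set of vertices that does this with positive weights is a \emph{positively weighted $k$-design}.

The main theorem of Babecki and Thomas \cite[Theorem 3.8]{BT23} describes all such designs in a connected regular graph. The eigenspaces that need not be averaged assign a point to each vertex, and the convex hull of these points is an \emph{eigenpolytope}. A design consists of the vertices whose points lie off a face, and the design is minimal exactly when the face is a facet. Their proof introduces a second, dual vector configuration and applies \emph{Gale duality} \cite{Gal56} to the pair.

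In this paper we prove the theorem from a single identity. The possible weights are the nonzero nonnegative vectors in a subspace $H \subseteq \RR^n$, up to scaling. If $p_i$ is the orthogonal projection of the $i$th coordinate vector onto $H$, then
\[
a^\top p_i = a_i \qquad \text{for all } a \in H.
\]
The convex hull of the $p_i$ is the eigenpolytope. So nonnegative weights and valid inequalities are the same vectors, and the zero weights mark the points on the face. The statement about facets takes one more step, which is to subtract a multiple of one vector from another. The proof needs no dual configuration, relative interiors, circuits or separation theorem.

Steinerberger introduced graphical designs in \cite{Ste20}. Golubev \cite{Gol20} related them to the Hoffman and Cheeger bounds, and Babecki \cite{Bab21} related them to linear codes. Eigenpolytopes go back to Godsil \cite{God78}. Babecki and Shiroma \cite{BS24} extended the design--face correspondence to weighted graphs, again through Gale duality, and it is applied in \cite{CST25,CT26}. The closest precedents for our argument are the discussion of signed weights in \cite{BT23} and the study of uniform weights by Chowdhury and Thomas \cite{CT26}. Both read weights as the values of an affine function on the eigenpolytope.

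Section~\ref{sec:designs} defines designs and identifies the subspace $H$. Section~\ref{sec:polytopes} proves the theorem and illustrates it. It ends with a comparison to the earlier proofs and the sources of the ideas used here.

\section{Graphical Designs: Definitions and an Example}
\label{sec:designs}

Throughout, $G$ is a connected regular graph on $[n] = \{1,\ldots,n\}$ with adjacency matrix $A$ and degree matrix $D$. The matrix $AD^{-1}$ is symmetric, so its eigenspaces give an orthogonal decomposition
\[
\RR^n = \Lambda_1 \oplus \cdots \oplus \Lambda_m .
\]
We take $\Lambda_1$ to be the span of the all-ones vector $\ones$, and list the other eigenspaces in any order. Fix $k$ with $1 \le k < m$. For $a \in \RR^n$, write $\supp(a) = \{i : a_i \neq 0\}$.

\begin{definition}\label{def:design}
A set $W \subseteq [n]$ is a \emph{positively weighted $k$-design} if there are numbers $a_w > 0$, for $w \in W$, such that
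\begin{equation}\label{eq:design}
\sum_{w \in W} a_w \varphi(w) = \frac1n \sum_{v \in [n]} \varphi(v)
\qquad \text{for all } \varphi \in \Lambda_1 \oplus \cdots \oplus \Lambda_k .
\end{equation}
It is \emph{minimal} if none of its proper subsets is a positively weighted $k$-design.
\end{definition}

From now on we say simply \emph{design}. Put
\[
H := \Lambda_1 \oplus \Lambda_{k+1} \oplus \cdots \oplus \Lambda_m
= (\Lambda_2 \oplus \cdots \oplus \Lambda_k)^\perp .
\]
The following restatement of the definition is also the starting point of \cite{BT23}.

\begin{lemma}\label{lem:weights}
The designs are the supports of the nonzero nonnegative vectors in $H$.
\end{lemma}

\begin{proof}
Extend the weights by zero to a vector $a \in \RR^n$. For $\varphi = \ones$, equation \eqref{eq:design} says that $\ones^\top a = 1$, which any nonzero $a \ge 0$ satisfies after scaling. For $\varphi \in \Lambda_2 \oplus \cdots \oplus \Lambda_k$ its right side is zero, so these equations say that $a \in H$.
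\end{proof}

\begin{example}\label{ex:square}
Let $G$ be the $4$-cycle, with its eigenvalues in the order $1,0,-1$, and let $k=2$. Then $H = \{(s,t,s,t) : s,t \in \RR\}$. The designs are $\{1,3\}$, $\{2,4\}$ and $\{1,2,3,4\}$, and the first two are minimal. \qed
\end{example}

\section{Projections and Eigenpolytopes}
\label{sec:polytopes}

A \emph{face} of a polytope $P$ is the set of zeros in $P$ of an affine function that is nonnegative on $P$. In particular, $\emptyset$ and $P$ are faces. A \emph{facet} is a face of dimension $\dim P - 1$. These definitions are all that we need from polytope theory.

\subsection{The eigenpolytope as a projection}

\begin{definition}[\cite{God78,BT23}]
Let $U$ be a matrix whose rows form a basis of $H$, and let $u_1,\ldots,u_n$ be its columns. The \emph{eigenpolytope} is $P = \conv\{u_1,\ldots,u_n\}$. For a face $F$ of $P$, set
\[
W(F) := \{ i \in [n] : u_i \notin F \}.
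\]
\end{definition}

In \cite{BT23} this polytope is called $P_{\overline{\mathbf k}}$. Let $p_i$ be the orthogonal projection of the coordinate vector $e_i$ onto $H$. Since $e_i - p_i$ is orthogonal to $H$,
\begin{equation}\label{eq:key}
a^\top p_i = a_i \qquad \text{for all } a \in H \text{ and } i \in [n].
\end{equation}
Applied to the rows of $U$, this gives $Up_i = u_i$. As $U$ restricts to a linear isomorphism on $H$, we may identify $u_i$ with $p_i$ and take
\[
P = \conv\{p_1,\ldots,p_n\} \subset H .
\]
The $p_i$ span $H$. By \eqref{eq:key} with $a = \ones$, they lie on the hyperplane $\ones^\top x = 1$.

\subsection{Graphical designs and faces}

We can now prove the theorem of Babecki and Thomas.

\begin{theorem}\label{thm:main}
A set $W \subseteq [n]$ is a positively weighted $k$-design if and only if $W = W(F)$ for a face $F \neq P$ of the eigenpolytope. In that case $F = \conv\{u_i : i \notin W\}$, and $W$ is minimal if and only if $F$ is a facet.
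\end{theorem}

\begin{proof}
\emph{Faces.} Since $\ones^\top x = 1$ on $P$, every affine function on $P$ has the form $x \mapsto a^\top x$ with $a \in H$. By \eqref{eq:key}, it is nonnegative on $P$ if and only if $a \ge 0$. The face it then defines is
\[
F = P \cap a^\perp = \conv\{p_i : a_i = 0\},
\]
because the function takes the value $\sum t_i a_i$ at a convex combination $\sum t_i p_i$. By \eqref{eq:key} again, $W(F) = \supp(a)$, and $F \neq P$ if and only if $a \neq 0$. Lemma~\ref{lem:weights} now gives the first two assertions.

\emph{Facets.} Take $a \neq 0$ and $F$ as above, and let $W = \supp(a)$. By \eqref{eq:key}, the vectors of $H$ orthogonal to $F$ form the space
\[
H_W := \{ b \in H : \supp(b) \subseteq W \},
\]
which contains $a$. Since $P$ spans $H$ and lies on a hyperplane missing the origin, $F$ is a facet if and only if its linear span has codimension one in $H$, that is, $H_W = \RR a$. If $H_W = \RR a$, then $W$ is minimal by Lemma~\ref{lem:weights}. Conversely, let $W$ be minimal and $b \in H_W$, and put $t = \min_{w \in W} b_w/a_w$. Then $b - ta$ is a nonnegative vector of $H$ whose support is a proper subset of $W$. By minimality it is zero, so $H_W = \RR a$.
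\end{proof}

Thus $F \mapsto W(F)$ and $W \mapsto \conv\{u_i : i \notin W\}$ are mutually inverse, inclusion-reversing bijections between the faces other than $P$ and the designs.

\begin{remark}\label{rem:wording}
The wording in \cite[Theorem 3.8]{BT23} is that $\conv\{u_i : i \notin W\}$ is a face. It has to be understood as in Theorem~\ref{thm:main}: $W$ is nonempty, and its complement lists \emph{all} the columns on that face. This is how the theorem is applied in \cite{BT23}, and how it is restated in \cite[Theorem 6.5]{CST25} and \cite[Theorem 2.2]{CT26}. The convention is necessary. In Example~\ref{ex:square}, $P$ is a segment with endpoints $p_1 = p_3$ and $p_2 = p_4$, so $\conv\{p_1\}$ is a facet although $\{2,3,4\}$ is not a design. When the columns are distinct vertices of $P$, none lies in the convex hull of the others, and the two wordings agree for all nonempty $W$.
\end{remark}

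The equality $H_W = \RR a$ also gives the size bound of \cite[Theorem 3.14]{BT23}, which was proved in another way in \cite{ST22}.

\begin{corollary}
Minimal designs exist. Each has unique weights and at most $s_k := \dim(\Lambda_1 \oplus \cdots \oplus \Lambda_k)$ vertices.
\end{corollary}

\begin{proof}
The set $[n]$ is a design, so it contains a minimal one. If $W$ is minimal, then $H_W$ is a line, on which $\ones^\top a = 1$ determines the weights. This line is defined by $s_k - 1$ linear equations in $|W|$ unknowns, so $|W| \le s_k$.
\end{proof}

\begin{example}
Let $G$ be the Petersen graph, with its eigenvalues in the order $1, -2/3, 1/3$, and let $k = 2$. Then $H$ consists of the vectors $b$ for which $(A-I)b$ is constant. The point $p_i$ has entry $9/15$ at $i$, entry $4/15$ at the three neighbors of $i$, and entry $-1/15$ elsewhere.

Let $W$ consist of a vertex $v$ and its neighbors, and let $b \in H_W$ satisfy $(A-I)b = \gamma\ones$. The equations at the six vertices outside $W$ force $b_w = \gamma$ for each neighbor $w$ of $v$. The equation at $w$ then gives $b_v = 2\gamma$, and the equation at $v$ holds as well. Hence $W$ is a minimal design with weights proportional to $(2,1,1,1)$. The same vector is an inner normal of the facet through the six remaining points $p_i$. These are the four-vertex designs found in \cite{BT23}. \qed
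\end{example}

\begin{remark}
The proof of Theorem~\ref{thm:main} works for any subspace $H$ that contains $\ones$, with $\RR\ones + H^\perp$ as the space of functions to be averaged. It therefore also covers the Laplacians of weighted graphs in \cite{BS24} and the arbitrary sets of eigenvectors in \cite{CST25}.
\end{remark}

\subsection{Earlier proofs and sources}

The proofs in \cite{BT23,BS24} form a second configuration from the eigenvectors in $\Lambda_2,\ldots,\Lambda_k$. They quote Gale's criterion \cite[Section 5.4]{Gru03}, which detects a face of $P$ by whether the origin lies in the relative interior of a convex hull in the second configuration. That condition is then translated into the existence of a positive dependence. For minimal designs, \cite{BT23} passes through the positive circuits of an oriented matroid. This rests on two further standard facts: maximal proper faces are facets, and a dependence of minimal support among the nonnegative ones has minimal support among all dependences. In our proof, \eqref{eq:key} replaces the second configuration, the criterion and the translation. The subtraction $b - ta$ replaces both further facts.

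The individual ingredients are classical. The exchange of linear dependences with values of linear functions underlies Gale duality itself \cite[Chapter 6]{Zie95}. Babecki and Thomas use it after their theorem to interpret signed weights as hyperplanes, and they note that nonnegative weights leave the eigenpolytope on one side. Chowdhury and Thomas \cite[Theorem 2.5]{CT26} use it to characterize uniformly weighted designs. They remark that their argument extends to several positive weights, which is in substance the face half of Theorem~\ref{thm:main}, and they quote the facet half from \cite{BT23}. Projecting coordinate vectors onto an eigenspace is a standard device in spectral graph theory \cite{CRS97}. Identity \eqref{eq:key} is a coordinate form of the polarity between sections and projections, and the choice of $t$ is the ratio test of linear programming. Our contribution is to combine these into a proof of both halves in which the weights and the normal are one vector and no polyhedral theorem is assumed.

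\end{document}
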